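\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\p{\mathbb P}
\def\O{\mathcal O}
\def\G{\mathcal G}
\def\cC{\mathcal C}
\def\FF{\mathfrak F}
\def\fol{\mathbb F\mathrm{ol}}
\def\a{\alpha}
\def\te{\theta}
\def\ep{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Pull-back components]{Pull-back components of the space of foliations
of arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the space of foliations on a weighted
projective space of dimension $m$ whose pull-backs by rational maps fill an
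irreducible component of the space of foliations on $\p^n$, $n>m$. The dimension,
codimension and singularities of the foliations are arbitrary. We also obtain
components from endomorphisms and from maps with $n<m$, and we show that the
criterion can fail when $n<m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V=\C^{m+1}$ have coordinates $y_0,\dots,y_m$ of positive integer weights
$w_0,\dots,w_m$. Put $A=\C[y]$ and $R=\sum w_iy_i\,\pa/\pa y_i$, and let $\p_w$ be
the corresponding weighted projective space. We give $dy_i$ the degree $w_i$.
A foliation $\G$ of codimension $q$ on $\p_w$, $1\le q<m$, is defined, up to a
scalar, by a homogeneous polynomial $q$-form $\omega$ such that:
\begin{enumerate}
\item $i_R\omega=0$;
\item $i_\Xi\omega\wedge\omega=0$ and $i_\Xi\omega\wedge d\omega=0$ for all constant
$(q-1)$-vectors $\Xi$;
\item the zero set $\Sing(\omega)$ has codimension at least two in $V$.
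\end{enumerate}
For forms of degree $D$ these conditions define a quasi-projective scheme
$\fol_q(\p_w,D)$. On $\p^m$ the usual degree of $\G$ is $D-q-1$.

Let $X=\C^{n+1}$ and $S=\C[x_0,\dots,x_n]$, where $n\ge q+2$. A rational map
$\p^n\dashrightarrow\p_w$ of degree $\nu\ge1$ is given by an element
$F=(F_0,\dots,F_m)$ of $RM=\bigoplus S_{\nu w_i}$. If $\cC$ is an irreducible
component of $\fol_q(\p_w,D)$, we denote by $PB(\cC,\nu,n)$ the closure in
$\fol_q(\p^n,\nu D)$ of the set of foliations $F^*\G$, with $\G\in\cC$ and $F$ general.

\medskip
\noindent\textbf{Problem.} \emph{For which $\cC$ is $PB(\cC,\nu,n)$ an irreducible
component?}
\medskip

Cerveau, Lins Neto and Edixhoven \cite{CLE} treated the foliations of $\p^2$.
Costa e Silva and Lins Neto extended their result to foliations by curves.

\begin{theorem}[\cite{CL}]\label{t:CL}
Let $\cC$ be the space of foliations by curves of degree $d\ge2$ on $\p^m$.
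Then $PB(\cC,\nu,n)$ is a unirational irreducible component for all $n>m$ and $\nu\ge2$.
\end{theorem}

Branched versions are known for $q=1$ \cite{C1} and for $(q,n)=(2,4)$ \cite{C2}.
Fibrations over weighted projective spaces are studied in \cite{CPV}, and linear
pull-backs of foliations with split tangent sheaf in \cite{CP}. Gargiulo Acea,
Molinuevo, Quallbrunn and Velazquez \cite{GMQV} proved that $PB(\cC,\nu,n)$ is a
generically reduced component when $q=1$, $n\ge m+2$, $\cC$ is generically reduced,
and its general member has a tangent sheaf with non-positive splitting and
$\codim\Sing(d\omega)\ge3$. Perrella \cite{Pe} has a related theorem, also for split
foliations of codimension one, with a more general source of dimension at least $m+2$.

Our answer uses two notions. An \emph{extension} of $\G$ is a foliation on
$\p(w_0,\dots,w_m,1)$ whose form restricts to $\omega$ on $z=0$, where $z$ is the last
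coordinate. It is \emph{trivial} if it is the pull-back of $\omega$ by a graded
polynomial map $(y,z)\mapsto y+z\varphi(y,z)$. We call $\G$ \emph{non-extendable}
if all its extensions are trivial.

The second notion is the infinitesimal version of the first. Let $N$ be the
$A$-module of polynomial forms $i_v\,d\omega$ with $v$ a rational vector field, and
let $N_{\rm tr}$ be the submodule where $v$ is polynomial. Put
\[
U=N/N_{\rm tr},\qquad U^e=\text{the part of $U$ of degree $D-e$}.
\]
The module $U$ parametrizes first order unfoldings, a notion due to Suwa
(see \cite{Su,MMQ}). It is computed by linear algebra.

\begin{main}\label{A}
Let $1\le q<m<n$ and $\nu\ge1$. Let $\cC$ be any irreducible component of
$\fol_q(\p_w,D)$ and let $\G$ be a general member of $\cC$.
\begin{itemize}
\item[(a)] $PB(\cC,\nu,n)$ is an irreducible component if, and only if, $\G$ is
non-extendable.
\item[(b)] If $U^e=0$ for all $e\ge1$, then $PB(\cC,\nu,n)$ is an irreducible
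component with the same multiplicity as $\cC$.
\item[(c)] $PB(\cC,\nu,n)$ is a generically reduced component if, and only if,
$\cC$ is generically reduced and $U^e=0$ for all $e\ge1$.
\end{itemize}
\end{main}

In particular the answer does not depend on $n$ or $\nu$. Theorem \ref{t:CL} is a
special case, and its components turn out to be generically reduced.

When $n\le m$ the general map has no positive-dimensional general fibre and no base
point. To state what remains true, let $h$ be the projective dimension of $N$ over $A$.
Let $\Sigma_n$ be the set of points $y\ne0$ where $R$ and the polynomial fields $v$
with $i_v\,d\omega=0$ span a space of dimension at most $m-n$. Consider the condition
\[
(H_n)\qquad h\le n-2\quad\text{and}\quad\codim\Sigma_n\ge h+3,
\]
where the empty set has infinite codimension.

\begin{main}\label{B}
Let $q+2\le n\le m$ and $\nu\ge1$, and let $\cC$ and $\G$ be as above.
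\begin{itemize}
\item[(a)] If $\p_w=\p^m$ and $n=m$, then (b) and (c) of Theorem \ref{A} hold, with
$e$ restricted to the range $1\le e\le(m+1)(\nu-1)/\nu$.
\item[(b)] For arbitrary weights, suppose that $\cC$ is generically reduced, that
$U^e=0$ for all $e\ge1$, and that $(H_n)$ holds. Then $PB(\cC,\nu,n)$ is a
generically reduced irreducible component.
\end{itemize}
\end{main}

One might hope that Theorem \ref{A} holds in the whole range $n\ge q+2$. It does not,
so $(H_n)$ cannot simply be omitted.

\begin{main}\label{C}
For every $n\ge6$ there are a weighted projective space of dimension $m>n$ and a
generically reduced component $\cC$ of its space of codimension four foliations
with the following properties. The general member of $\cC$ is non-extendable and has
$U^e=0$ for all $e\ge1$, but $PB(\cC,\nu,n)$ is not an irreducible component for any
$\nu\ge n+1$.
\end{main}

We do not obtain a complete criterion for $n\le m$. Theorems \ref{A} and \ref{B} are
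proved in \S\ref{s:proof}. In \S\ref{s:ex} we apply them to split foliations, to
branched maps (Problem 1 of \cite{CL}) and to maps to Grassmannians.
Theorem \ref{C} is proved in \S\ref{s:counter}.

\section{Preliminaries}

\subsection{Closed decomposable forms}
Put $p=q+1$. The map $\omega\mapsto\a=d\omega$ identifies the $q$-forms of degree $D$
killed by $i_R$ with the closed $p$-forms of degree $D$. Its inverse is
$\a\mapsto i_R\a/D$. Over any base ring, condition (2) is equivalent to the
decomposability of $\a$ at the points where $\omega\neq0$. Indeed, (2) gives
$d\omega=\lambda\wedge\omega$ with $\omega$ decomposable. Conversely, if $\a$ is
decomposable then so is $i_R\a$, and each factor of $i_R\a$ divides $\a$.

The cone over $\fol_q(\p_w,D)$ is therefore the scheme $\FF(V)$ of closed $p$-forms
$\a$ of degree $D$ that satisfy the Pl\"ucker equations
\[
Q(\a):=(i_\Xi\a\wedge\a)_{\Xi\in\wedge^{p-1}V}=0
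\]
and have $\codim\Sing(i_R\a)\ge2$. We define $\FF(X)$ in the same way, in degree
$\nu D$, and we regard $\cC$ and $PB(\cC,\nu,n)$ as subsets of these cones.
The Pl\"ucker equations are preserved by pull-back. We study the morphism
\[
\Psi(F,\a)=F^*\a,
\]
defined on the open subset of $RM\times\FF(V)$ where $F^*\a\in\FF(X)$.

For a nonzero closed decomposable $p$-form $\gamma$ put
\begin{align*}
T(\gamma)&=\{\text{vector fields }v:\ i_v\gamma=0\},\\
N(\gamma)&=\{\te\in\Omega^{p-1}:\ i_v\te=0\text{ for all }v\in T(\gamma)\},\\
Z(\gamma)&=\{\eta\in\Omega^p:\ d\eta=0,\ i_ui_v\eta=0\text{ for all }u,v\in T(\gamma)\}.
\end{align*}
The modules $T(\gamma)$ and $N(\gamma)$ are kernels of maps of free modules. Hence they
are reflexive and commute with localization and completion. Near a general point
$\gamma=du_1\wedge\dots\wedge du_p$, and this shows the following. We have $N(\a)=N$.
We have $dN(\gamma)\subset Z(\gamma)$, and $i_vZ(\gamma)\subset N(\gamma)$ for
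$v\in T(\gamma)$. Finally, $Z(\gamma)$ is the space of closed forms with
$dQ_\gamma(\eta)=0$. Thus $Z(\a)_D$ is the Zariski tangent space of $\FF(V)$ at $\a$.

Since $\a$ is closed, the derivative of $F^*\a$ in the direction $\dot F$ is
$d(\sum\dot F_i\,F^*i_{\pa/\pa y_i}\a)$. Therefore
\begin{equation}\label{e:image}
\operatorname{Im}d\Psi=F^*Z(\a)_D+d(S\cdot F^*N_{\rm tr})_{\nu D}.
\end{equation}

\begin{lemma}\label{l:cyl}
Let $O$ be an affine open subset of an affine space, and let $\beta$ be a nonzero closed
decomposable form on $O$. Let $\gamma=\pr^*\beta$ on $O\times\C^r$, or on its formal
completion along $O=\{z=0\}$. Put $J=(z_1,\dots,z_r)$. Then $N(\gamma)$ is
$N(\beta)[z]$, respectively $N(\beta)[[z]]$. Every $\eta\in Z(\gamma)$ has
$\eta|_O\in Z(\beta)$, and
\[
\eta=\pr^*(\eta|_O)+d\te\quad\text{for a unique }\te\in JN(\gamma).
\]
\end{lemma}

\begin{proof}
The module $T(\gamma)$ is generated by $T(\beta)$ and the $\pa/\pa z_i$. This gives
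the description of $N(\gamma)$. Let $\rho=\sum z_i\,\pa/\pa z_i\in T(\gamma)$ and write
$\eta=\sum\eta_j$ with $L_\rho\eta_j=j\eta_j$. Each $\eta_j$ belongs to $Z(\gamma)$.
We have $\eta_0=\pr^*(\eta|_O)$. For $j>0$ we have $\eta_j=d(i_\rho\eta_j)/j$, with
$i_\rho\eta_j\in JN(\gamma)$. If $\te\in JN(\gamma)$ is closed, then $L_\rho\te=0$,
and so $\te=0$.
\end{proof}

\subsection{A Lefschetz lemma}
Let $W$ be an affine space with positive weights and let
$Y=\{z_1=\dots=z_r=0\}$ be a coordinate subspace, with ideal $J$. Let $\gamma\ne0$ be
a homogeneous closed decomposable form on $W$. We say that $Y$ is \emph{transverse}
to $\gamma$ at $x$ if $T_xY$ and the values at $x$ of $T(\gamma)$ span $T_xW$.
The form $\gamma$ may vanish at $x$. Let $B\subset Y$ be the closed set where
transversality fails, and put $\beta=\gamma|_Y$ and $M=N(\gamma)/JN(\gamma)$.

The next proof combines a formal version of the Kupka product structure with
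Grothendieck's method for Lefschetz theorems. Formal neighbourhoods are used to
extend foliations in \cite{PV}.

\begin{lemma}\label{l:lef}
Suppose that $\codim_YB\ge2$. Then $\beta\neq0$, and restriction gives
$M\simeq N(\beta)$ over $Y\setminus B$. Moreover:
\begin{itemize}
\item[(a)] If $\eta\in Z(\gamma)$ and $\te\in N(\beta)$ are homogeneous of the same
degree and $\eta|_Y=d\te$, then $\eta=d\tilde\te$ for some $\tilde\te\in N(\gamma)$
with $\tilde\te|_Y=\te$.
\item[(b)] If $H^1(Y\setminus B,M)=0$, then every homogeneous element of $Z(\beta)$
is the restriction of a homogeneous element of $Z(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O\subset Y\setminus B$ be an affine open set and let $\hat O$ be its formal
neighbourhood, with ring $\O(O)[[z]]$. By transversality and Nakayama's lemma there
are $\xi_i\in T(\gamma|_{\hat O})$ with $\xi_i(z_j)=\delta_{ij}$. The field
$\rho=\sum z_i\xi_i$ acts on $J^k/J^{k+1}$ as multiplication by $k$. Hence $\ker\rho$
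maps isomorphically onto $\O(O)$. This defines a retraction $\pr:\hat O\to O$, and
$\rho$ is the Euler field of its fibres. Since $L_\rho\gamma=0$, we get
$\gamma=\pr^*\beta$ on $\hat O$.

We can now apply Lemma \ref{l:cyl}. Let $\hat N$ be the completion of $N(\gamma)$.
Over $Y\setminus B$ we obtain $M\simeq N(\beta)$, and $J^k\hat N/J^{k+1}\hat N$ is a
direct sum of copies of $M$, indexed by the monomials of degree $k$ in $z$. We also
obtain an exact sequence
\begin{equation}\label{e:local}
0\to J\hat N(O)\xrightarrow{\ d\ }Z(\gamma|_{\hat O})\to Z(\beta|_O)\to0,
\end{equation}
whose maps do not depend on the retraction.

In case (a), $\te$ has on each $\hat O$ a unique extension $\tilde\te\in\hat N(O)$
with $d\tilde\te=\eta$, by \eqref{e:local}. These extensions glue.

In case (b), choose local extensions on a finite affine cover of $Y\setminus B$.
By \eqref{e:local}, their differences are the differentials of a \v Cech cocycle with
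values in $J\hat N$. Each $J^k\hat N/J^{k+1}\hat N$ has vanishing $H^1$, so this cocycle
is a coboundary, by successive approximation. The corrected extensions glue.

In both cases the solution is a power series in $z$ whose coefficients are regular on
$Y\setminus B$, hence polynomial on $Y$. The weights are positive, so its homogeneous
components are polynomial forms on $W$. All the equations involved are homogeneous.
The component of the given degree is therefore a solution.
\end{proof}

\subsection{Generic pairs}\label{ss:pairs}
Fix $\a\in\FF(V)$ and $F\in RM$. We apply Lemma \ref{l:lef} to $W=X\times V$, with
weights $(1,\dots,1,\nu w)$, to $\gamma=\pr_V^*\a$ and to the graph $Y\simeq X$ of $F$.
Here $z=y-F(x)$, $\beta=F^*\a$ and $M=S\otimes_AN$. The set $B=B_F$ consists of the
points $x$ where $\operatorname{Im}dF_x$ and the values of $T(\a)$ at $F(x)$ do not
span $V$.

\begin{lemma}\label{l:gen}
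Let $n\ge q+2$ and let $F$ be general. Then $\codim B_F\ge2$ and $F^*\a\in\FF(X)$.
If $(H_n)$ holds, then $M$ has depth at least $3$ at every prime in $B_F$.
Condition $(H_n)$ always holds when $n>m$.
\end{lemma}

\begin{proof}
Let $c(y)$ be the codimension of the span of $R(y)$ and the values of $T(\a)$ at $y$.
Stratify $V$ by finitely many irreducible locally closed sets $\Sigma$, compatibly with
$\Sing(\omega)$ and $\{0\}$, so that $c$ and the local projective dimension $e_\Sigma$
of $N$ are constant on each stratum. Outside $\Sing(\omega)$ we have $c=q$ and
$e_\Sigma=0$. Inside it we have $\codim\Sigma-e_\Sigma\ge2$, because $N$ is reflexive.

For $x\ne0$ we can prescribe $F(x)$, and $dF_x$ on a complement of $\C x$, arbitrarily.
Also $dF_x(x)=\nu R(F(x))$. So transversality at $x$ means that a $c\times n$ matrix
has rank $c$. Counting dimensions, for general $F$ we get, away from the origin,
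\begin{equation}\label{e:count}
\begin{aligned}
\codim F^{-1}(\Sigma)&\ge\codim\Sigma,\\
\codim\big(B_F\cap F^{-1}(\Sigma)\big)&\ge\codim\Sigma+\max(0,n+1-c).
\end{aligned}
\end{equation}
Hence $\codim B_F\ge2$. The form $i_RF^*\a=\nu DF^*\omega$ does not vanish outside
$B_F\cup F^{-1}(\Sing\omega)$, so $F^*\a\in\FF(X)$.

Assume $(H_n)$ and take a free resolution of $N$ of length $h$. We use the
Buchsbaum--Eisenbud criterion \cite[Thm.~20.9]{Ei}: a finite free complex whose ranks
add up is acyclic exactly when its $j$-th map drops rank in codimension at least $j$,
for all $j$. By \eqref{e:count} and $h\le n+1$, the resolution stays acyclic after
pull-back. Thus $M$ has projective dimension at most $e_\Sigma$ along $F^{-1}(\Sigma)$.
By the Auslander--Buchsbaum formula, its depth at the origin is at least $n+1-h\ge3$.
At any other prime of $B_F\cap F^{-1}(\Sigma)$ the depth is at least
\[
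\codim\Sigma-e_\Sigma+\max(0,n+1-c).
\]
Outside $\Sing(\omega)$ this number is at least $n+1-q\ge3$. Inside $\Sing(\omega)$
it is at least $3$ if $c\le n$. Suppose $c>n$. If $\Sigma\subset\Sigma_n$ we use $(H_n)$.
Otherwise $\Sigma=\{0\}$ and $n\le m$, and then $F^{-1}(\Sigma)=\{0\}$.

Finally, if $n>m$, then $\Sigma_n$ is empty, and $h\le m-1\le n-2$ by reflexivity.
\end{proof}

\begin{lemma}\label{l:inj}
Suppose that $\codim B_F\ge2$. If $\te\in N(F^*\a)_{\nu D}$ and $d\te\in F^*Z(\a)_D$,
then $\te\in F^*N_D$.
\end{lemma}

\begin{proof}
Let $d\te=F^*\eta$. By Lemma \ref{l:lef}(a), $\te$ is the restriction to the graph of
some $\tilde\te\in N(\pr_V^*\a)$ with $d\tilde\te=\pr_V^*\eta$. By the uniqueness in
Lemma \ref{l:cyl}, applied to $\pr_V$, the form $\tilde\te$ is the pull-back of an
element of $N$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s:proof}

\subsection{Plan of the proof}
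In \S\ref{ss:first} we compute the cokernel of $d\Psi$. In \S\ref{ss:higher} we show,
for $n\ge m$, that $\Psi$ is smooth when this cokernel vanishes. This gives everything
except Theorem \ref{A}(a), which is proved in \S\ref{ss:ext} by rescaling a deformation
at a base point of $F$.

The following consequence of generic smoothness will be used several times.
\begin{itemize}
\item[$(*)$] Suppose that $PB(\cC,\nu,n)$ is a component and that
$(F,\a)\in RM\times\cC$ is general. Then $F^*\a$ is a smooth point of
$\FF(X)_{\rm red}$, and the tangent space of $\FF(X)_{\rm red}$ there is contained in
$\operatorname{Im}d\Psi$. In particular, $\operatorname{Im}d\Psi$ contains the first
nonzero derivative of any arc through $F^*\a$.
\end{itemize}

\subsection{First order deformations}\label{ss:first}

\begin{theorem}\label{t:first}
Let $\a\in\FF(V)$, let $n\ge q+2$ and let $F$ be general. Suppose either that $(H_n)$
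holds, or that $\p_w=\p^m$ and $n=m$. Then $N(F^*\a)=M$ and
\begin{equation}\label{e:Z}
Z(F^*\a)_{\nu D}=F^*Z(\a)_D+dM_{\nu D}.
\end{equation}
The map $\te\mapsto d\te$ induces an isomorphism
$(S\otimes_AU)_{\nu D}/(1\otimes U_D)\simeq\operatorname{coker}d\Psi$. If $n\ge m$, then
\begin{equation}\label{e:coker}
\operatorname{coker}d\Psi\simeq\bigoplus_{e\ge1}\big(S/(F)\big)_{\nu e}\otimes U^e,
\qquad (F)=(F_0,\dots,F_m).
\end{equation}
\end{theorem}

\begin{proof}
The description of the cokernel follows from \eqref{e:Z}, \eqref{e:image} and
Lemma \ref{l:inj}. For $n\ge m$ the $F_i$ form a regular sequence. Then $S$ is free over
$A$, with a homogeneous basis that lifts a basis of $S/(F)$, and this gives
\eqref{e:coker}. It remains to prove the first two assertions.

\emph{Suppose that $(H_n)$ holds.} By Lemma \ref{l:gen}, $H^i_{B_F}(M)=0$ for $i\le2$.
Hence $M=H^0(X\setminus B_F,M)=N(F^*\a)$ and $H^1(X\setminus B_F,M)=0$. By
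Lemma \ref{l:lef}(b), each $\eta\in Z(F^*\a)_{\nu D}$ extends from the graph to an
element of $Z(\pr_V^*\a)$. Decompose this extension by Lemma \ref{l:cyl}, applied to
$\pr_V$, and restrict to the graph. This gives \eqref{e:Z}.

\emph{Suppose that $\p_w=\p^m$ and $n=m$.} Let $F$ be any finite map with
$\codim B_F\ge2$. It is flat, so $M$ is reflexive and $M=N(F^*\a)$. By
Lemma \ref{l:inj}, the right side of \eqref{e:Z} is a subspace of the left side of
dimension
\[
\dim Z(\a)_D+\dim M_{\nu D}-\dim N_D .
\]
This number is independent of $F$, while the dimension of the left side is upper
semicontinuous. So it suffices to prove \eqref{e:Z} for one such $F$. We take
$F=(x_0^\nu,\dots,x_m^\nu)$, for a general choice of linear coordinates on $V$.
The argument is modelled on the use of cyclic covers in vanishing theorems.

Put $V_I=\{y_i=0,\ i\in I\}$. Call $y\in V_I$ \emph{good} if $\omega(y)\neq0$ and the
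$dy_i$, $i\in I$, are independent on $\ker\a(y)$. When $\omega(y)\ne0$, the space
$\ker\a(y)$ has dimension $m-q\ge2$ and does not contain $y$. The values of a linear
form at $y$ and on $\ker\a(y)$ can therefore be prescribed independently. For general
coordinates, it follows that the points that are not good have codimension at least $2$
in $V_I$ if $|I|=1$, and at least $1$ if $|I|=2$.

Let $x\in X$ and $I=\{i:x_i=0\}$, and suppose that $F(x)\in V_I$ is good. Locally
$\a=du_1\wedge\dots\wedge du_p$, and the $u_j\circ F$ and the $x_i$, $i\in I$, are part
of a coordinate system at $x$. So $x\notin B_F$, and each hyperplane $\{x_i=0\}$,
$i\in I$, is transverse to $F^*\a$ at $x$. Since $F$ is \'etale off these hyperplanes,
$\codim B_F\ge2$. Moreover each of the hyperplanes is transverse to $F^*\a$ outside a
subset of codimension two in it.

The Galois group $(\mathbb Z/\nu)^{m+1}$ of $F$ acts on $Z(F^*\a)_{\nu D}$. Let $\eta$
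be an eigenvector. If $\eta$ is invariant, inspection of monomials shows that
$\eta=F^*\eta_0$ with $\eta_0$ polynomial, and $\eta_0\in Z(\a)$ because $F$ is
generically \'etale. Otherwise some factor of the group, say the $i$-th, acts
nontrivially on $\eta$. This factor fixes $Y=\{x_i=0\}$ pointwise, so $\eta|_Y=0$.
Lemma \ref{l:lef}(a), with $W=X$, $\gamma=F^*\a$ and $\te=0$, gives
$\eta\in dN(F^*\a)=dM$.
\end{proof}

\subsection{Deformations of higher order}\label{ss:higher}

\begin{lemma}\label{l:lift}
Let $n\ge m$ and let $F$ be general. Let $\Lambda'\to\Lambda$ be a surjection of local
Artin $\C$-algebras with kernel $\C\ep$. Let $(F_\Lambda,\a_\Lambda)$ be a deformation
of $(F,\a)$ over $\Lambda$, and suppose that $F_\Lambda^*\a_\Lambda$ lifts to
$\beta'\in\FF(X)(\Lambda')$. Then $(F_\Lambda,\a_\Lambda)$ has a lift $(F',\a')$ to
$RM\times\FF(V)$, and $\beta'=F'^*\a'+\ep\kappa$ with $\kappa\in Z(F^*\a)_{\nu D}$.
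\end{lemma}

\begin{proof}
Lift $F_\Lambda$ to $F'$, and $\a_\Lambda$ to a closed form $\a''$ of degree $D$. Write
$\beta'=F'^*\a''+\ep\kappa''$. We look for a closed form $\eta$ of degree $D$ with
\[
Q(\a''+\ep\eta)=Q(\a'')+\ep\,dQ_\a(\eta)=0 .
\]
This equation is affine linear in $\eta$ and compatible with the grading.
Let $\sigma$ be a local section of $F$ through a point where $F$ is a submersion.
It lifts to a section $\sigma'$ of $F'$, and
$\sigma'^*\beta'=\a''+\ep\,\sigma^*\kappa''$. So $\sigma^*\kappa''$ is a closed local
solution.

If $n>m$, take $\sigma$ near $0\in V$, through a point $x_0\neq0$ of $F^{-1}(0)$. The
component of degree $D$ of $\sigma^*\kappa''$ is a polynomial solution. If $n=m$, average
$\sigma^*\kappa''$ over all local sections at a general point. The result is the trace of
$\kappa''$ divided by $\deg F$. The trace of a regular form under a finite map of
smooth varieties is regular \cite{Gr}, so this is again a polynomial solution.

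Put $\a'=\a''+\ep\eta$. Since $\beta'$ and $F'^*\a'$ both satisfy the Pl\"ucker
equations, $\kappa\in Z(F^*\a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b),(c) and of Theorem \ref{B}]
Let $(F,\a)\in RM\times\cC$ be general, and suppose first that we are in the situation
of Theorem \ref{A} or \ref{B}(a). The space $(S/(F))_{\nu e}$ is nonzero for all $e\geq1$
if $n>m$. If $n=m$ and $\p_w=\p^m$, it is nonzero exactly when $\nu e\le(m+1)(\nu-1)$.
By \eqref{e:coker}, the vanishing of the $U^e$ in the stated range is thus equivalent
to the surjectivity of $d\Psi$.

If $d\Psi$ is onto, the term $\ep\kappa$ of Lemma \ref{l:lift} can be absorbed into
$(F',\a')$. By the infinitesimal lifting criterion, $\Psi$ is smooth at $(F,\a)$.
A smooth morphism maps a component onto a dense subset of a component with the same
multiplicity. This proves (b) and one implication of (c). Conversely, if
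$PB(\cC,\nu,n)$ is a generically reduced component, then $d\Psi$ is onto by $(*)$.
Hence the $U^e$ vanish, and $\cC$ has multiplicity one by (b).

In the situation of Theorem \ref{B}(b), the source of $\Psi$ is smooth at $(F,\a)$, and
$d\Psi$ is onto by Theorem \ref{t:first}. So
$\dim PB(\cC,\nu,n)\ge\operatorname{rank}d\Psi=\dim T_{F^*\a}\FF(X)$. It follows that
$\FF(X)$ is smooth at $F^*\a$ and coincides there with $PB(\cC,\nu,n)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{A}}\label{ss:ext}
An extension of $\G$ corresponds to a closed decomposable form $\tilde\a$ of degree $D$
on $V\times\C$ that restricts to $\a$. Being closed, it has a unique expression
\[
\tilde\a=\a+d\Big(\sum_{e\ge1}z^e\te_e\Big),\qquad\te_e\in(\Omega_A^{p-1})_{D-e}.
\]
Choose a complement $K_e$ of $(N_{\rm tr})_{D-e}$ in $(\Omega_A^{p-1})_{D-e}$.
We call $\tilde\a$ \emph{normalized} if $\te_e\in K_e$ for all $e$.

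\begin{lemma}\label{l:norm}
$\G$ is extendable if, and only if, it has a normalized extension with some
$\te_e\ne0$. The first nonzero $\te_e$ of such an extension defines a nonzero class
in $U^e$.
\end{lemma}

\begin{proof}
Let $v$ be a vector field of degree $-e$. The automorphism $y\mapsto y+z^ev(y)$ of
$V\times\C$ adds $i_v\a$ to $\te_e$ and leaves the earlier coefficients unchanged.
It preserves triviality. So a nontrivial extension can be normalized, and it then has
some $\te_e\neq0$.

Conversely, let $\te_e$ be the first nonzero coefficient of a normalized extension.
The lowest order part of $Q(\tilde\a)=0$ says that $d(z^e\te_e)\in Z(\pr_V^*\a)$.
By Lemma \ref{l:cyl}, $\te_e\in N$, and $\te_e\notin N_{\rm tr}$ since $\te_e\in K_e$.
Suppose that $\tilde\a=\psi^*\a$ with $\psi=y+z^jv+\cdots$. If $i_v\a\neq0$, then the
first nonzero coefficient is $i_v\a\in N_{\rm tr}$, which is false. If $i_v\a=0$, the flow
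of $-z^jv$ preserves $\pr_V^*\a$, and it is polynomial because $\deg v<0$. Composing with
it increases $j$. After finitely many steps $\psi=\pr_V$, which is also false.
\end{proof}

Extendability is a constructible condition, so the general member of $\cC$ is either
extendable or non-extendable. Let $n>m$ and let $(F,\a)\in RM\times\cC$ be general.
By Bertini's theorem the ideal $(F)$ is radical, and $F$ is a submersion along
$F^{-1}(0)\setminus\{0\}\neq\emptyset$.

\emph{Suppose that $\G$ is extendable.} Take $\tilde\a$ and $\te_e$ as in
Lemma \ref{l:norm}, and $g\in S_\nu\setminus(F)$. The pull-backs of $\tilde\a$ by
$x\mapsto(F(x),tg(x))$ form an arc
\[
F^*\a+t^e\,d(g^eF^*\te_e)+O(t^{e+1})
\]
in $\FF(X)$. Since $g^e\notin(F)$, its leading term is not in $\operatorname{Im}d\Psi$,
by \eqref{e:coker}. By $(*)$, $PB(\cC,\nu,n)$ is not a component.

\emph{Suppose that $\G$ is non-extendable.} We show that every formal arc $\beta_t$ in
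$\FF(X)$ through $F^*\a$ has the form $F_t^*\a_t$, with $(F_t,\a_t)$ a formal arc through
$(F,\a)$. The only component through $\a$ is $\cC$, so all these arcs then lie in
$PB(\cC,\nu,n)$, which is therefore a component. The rescaling below is in the spirit
of the deformation theory of cones; compare \cite{Pe}.

Assume that $\beta_t\equiv F_t^*\a_t$ modulo $t^k$, with $\a_t\in\FF(V)(\C[t]/t^k)$.
Choose homogeneous elements $\te^{(j)}\in N$, of degrees $D-e_j$, that represent a basis
of $\bigoplus_{e\ge1}U^e$. By Lemma \ref{l:lift} and Theorem \ref{t:first}, we can lift
$(F_t,\a_t)$ to order $k$ in such a way that
\[
\beta_t\equiv F_t^*\a_t+t^k\,d\Big(\sum_jg_jF^*\te^{(j)}\Big)\pmod{t^{k+1}},
\]
where each $g_j\in S_{\nu e_j}$ is either zero or not in $(F)$. It is enough to prove
that all the $g_j$ vanish.

Suppose not, and let $e_*$ be the largest $e_j$ with $g_j\ne0$. Choose
$x_0\in F^{-1}(0)\setminus\{0\}$ at which some $g_j$ with $e_j=e_*$ does not vanish.
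Let $s_t$, with components in $\C[[y,t]]$, be a section of $F_t$ with $s_0(0)=x_0$. Put
\[
\sigma_t(y,z)=z\,s_t(z^{-\nu w_0}y_0,\dots,z^{-\nu w_m}y_m),\qquad
\Theta=\sigma_t^*\beta_t ,
\]
where $t$ is a parameter. Then $F_t\circ\sigma_t=y$, and $\Theta$ is a closed
decomposable form with coefficients in $\C[z^{\pm1}][[y,t]]$. It is homogeneous of
degree $\nu D$ for the weights $(\nu w,1)$. Hence it is a form in $y$ and $\zeta=z^\nu$,
of degree $D$ for the weights $(w,1)$. Decomposing it under the scaling of $\zeta$, we get
\[
\Theta=\Theta_0+d\Big(\sum_{e\ne0}\zeta^e\te_e\Big),\qquad
\te_e\in(\Omega_A^{p-1})_{D-e}[[t]],
\]
where $\Theta_0$ is invariant under this scaling and only finitely many $e>0$ occur.

We have $\Theta\equiv\a_t+t^kd\big(\sum(g_j\circ\sigma_0)\te^{(j)}\big)$ modulo $t^{k+1}$.
Also $g_j\circ\sigma_0$ is $g_j(x_0)\zeta^{e_j}$ plus lower powers of $\zeta$. So every
$\te_e$ is divisible by $t^k$, and the coefficient of $t^k$ in $\te_{e_*}$ is
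\[
\sum_{e_j=e_*}g_j(x_0)\,\te^{(j)}\notin N_{\rm tr}.
\]
For $l\ge k$, $e\ge1$ and $\deg v=-e$, the substitution $y\mapsto y+t^l\zeta^ev(y)$
changes $\Theta$ by $t^ld(\zeta^ei_v\a)$ modulo $t^{l+1}$. Making such substitutions
for $l=k,k+1,\dots$, we arrange that $\te_e\in K_e[[t]]$ for all $e\ge1$. We still have
$\Theta\equiv\a$ modulo $t$, and $\te_{e_*}\ne0$.

Let $\lambda=\min_{e\ge1}\operatorname{ord}_t(\te_e)/e$, a positive rational number.
Replace $\zeta$ by $t^{-\lambda}\zeta$ and let $t$ tend to $0$. The terms with $e<0$
disappear and $\Theta_0$ tends to $\a$. The terms with $e>0$ have finite limits, not
all zero. The limit is thus a normalized extension with some $\te_e\ne0$. This
contradicts Lemma \ref{l:norm} and finishes the proof of Theorem \ref{A}. \qed

\section{Examples of components}\label{s:ex}

We call $\G$ \emph{split} if $T(\a)$ is a free $A$-module. On $\p^m$ this means that
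the tangent sheaf of $\G$ is a sum of line bundles.

\begin{cor}\label{c:split}
Suppose that the general member of $\cC$ is split and has $\codim\Sing(d\omega)\ge3$.
Then $PB(\cC,\nu,n)$ is a component with the same multiplicity as $\cC$, for all $n>m$
and $\nu\geq1$. If $\cC$ is generically reduced, the same holds for every $n\ge q+2$ with
$\codim\Sigma_n\ge4$, and in particular for $n=m\ge q+2$.
\end{cor}

\begin{proof}
The module $N_{\rm tr}=\operatorname{Der}(A)/T(\a)$ has projective dimension at most one.
Outside a set of codimension three it is locally free and equal to $N$. Hence it is
reflexive, so $U=0$ and $h\le1$. Now apply Theorems \ref{A}(b) and \ref{B}(b), noting
that $\Sigma_m$ is empty.
\end{proof}

\begin{cor}\label{c:curves}
Let $q=m-1$, and suppose that some foliation in $\cC=\fol_q(\p_w,D)$ has
$\codim\Sing(d\omega)\ge3$. Then $PB(\cC,\nu,n)$ is a unirational, generically reduced
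component for all $n>m$ and $\nu\ge1$.
\end{cor}

\begin{proof}
Every $m$-form on $V$ is decomposable, so $\FF(V)$ is open in a vector space. Writing
$\a=i_v(dy_0\wedge\dots\wedge dy_m)$ we have $T(\a)=Av$ for general $\a$. Apply
Corollary \ref{c:split}.
\end{proof}

On $\p^m$ the Jouanolou field $v=\sum y_{i+1}^d\,\pa/\pa y_i$, with indices modulo
$m+1$, shows that the hypothesis holds in every degree $d\ge1$. This recovers
Theorem \ref{t:CL}.

For $m\ge3$ the hypothesis holds as soon as some foliation has finitely many singular
points. For instance, let $k_0,\dots,k_m\ge2$ be pairwise coprime, let
$w_i=\prod_{j\ne i}k_j$, and consider fields of degree $(d-1)\prod k_j$ with $d\ge2$.
Reducing degrees modulo each $k_j$, we see that these are the fields
\[
\sum_i y_i\,P_i(y_0^{k_0},\dots,y_m^{k_m})\,\pa/\pa y_i,\qquad \deg P_i=d-1 .
\]
On the set where exactly the coordinates $y_i$, $i\in I$, are nonzero, the singular
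points are given by the $|I|-1$ equations $P_i/w_i=P_j/w_j$, $i,j\in I$. For general
$P_i$ there are finitely many of them. Thus the pull-backs by branched maps
$(F_0^{k_0}:\dots:F_m^{k_m})$ of the degree $d$ foliations by curves on $\p^m$ that
preserve the coordinate hyperplanes fill a component, for all $n>m\geq3$. This is a
generalization of the kind asked for in \cite[Problem 1]{CL}.

The next example includes cases with $n<m$, since there $m=kl-1$.

\begin{cor}
Let $k\ge2$, $l\ge k+3$ and $n\ge k(l-k)+2$. Consider the rational maps
$\p^n\dashrightarrow\operatorname{Gr}(k,l)$ given by general $k\times l$ matrices of
forms of degree $\nu\ge1$. The foliations by their fibres are dense in a generically
reduced irreducible component.
\end{cor}

\begin{proof}
Let $V$ be the space of $k\times l$ matrices. Let $\a$ be the contraction of its volume
form with a basis of $\mathfrak{sl}_k$, acting on the left. It is closed, because
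$\mathfrak{sl}_k$ is unimodular and preserves the volume. Here $q=k(l-k)$. The sets
$\Sing(\omega)$ and $\Sigma_n$ consist of matrices of rank less than $k$, so they have
codimension at least $4$. It follows that $T(\a)=A\otimes\mathfrak{sl}_k$ and $U=0$.
By Corollary \ref{c:split}, it remains to see that $Z(\a)_D$ is tangent to the
$GL(V)$-orbit of $\a$.

Let $\eta\in Z(\a)_D$ and $v\in\mathfrak{sl}_k$. Then $i_v\eta\in N=N_{\rm tr}$, so $v$
lifts to a linear field that annihilates $\a+\ep\eta$, where $\ep^2=0$. These lifts span
a first order deformation of the subalgebra $\mathfrak{sl}_k\subset\mathfrak{gl}(V)$.
By Whitehead's lemma it is conjugate to the constant deformation. After this
conjugation $\eta$ is a constant multiple of $\a$.
\end{proof}

\section{A component whose pull-backs do not fill a component}\label{s:counter}

We now prove Theorem \ref{C}. The example is a map to $\operatorname{Gr}(2,4)$ given by
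four sections of a sheaf that acquires new sections after pull-back. The sheaf comes from
the Serre construction, like the instanton bundles associated with skew lines
in \cite{Ha}.

\subsection{The foliation}
Fix $n\ge6$. Let $V_0=\C^{2n}$ and $A_0=\C[b_1,c_1,\dots,b_n,c_n]$, with weights $1$. Put
\[
\Gamma_i=\{b_i=c_i=0\},\quad I=\bigcap_i(b_i,c_i)=\prod_i(b_i,c_i),\quad
V_0^\circ=V_0\setminus\bigcup_{i\ne j}(\Gamma_i\cap\Gamma_j).
\]
Let $E$ be the module of tuples $(\lambda_i,\mu_i)_{1\le i\le n}$ such that
$f=b_i\lambda_i+c_i\mu_i$ is independent of $i$, modulo the tuples $(t_ic_i,-t_ib_i)$
with $\sum t_i=0$. We grade $E$ by the degree of $f$. Taking $f$ gives an exact sequence
\begin{equation}\label{e:serre}
0\to A_0(-2)\xrightarrow{\ \tau\ }E\to I\to0,
\end{equation}
and $E=H^0(V_0^\circ,E)$. On $V_0^\circ$ the sheaf $E$ is locally free of rank two.
The pairing $s\wedge s'=\sum(\lambda_i\mu_i'-\mu_i\lambda_i')$ trivializes its
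determinant, $E^\vee=E(2)$, and the map $E\to I$ is $s\mapsto\tau\wedge s$.

The module $E$ is generated by $g_0=\tau$ and by elements $g_1,\dots,g_{2^n}$ of degree
$n$. Put $\ell=2n-1$. Let $V$ be the product of $V_0$ with the space of new variables
$u_{ja}$, $1\le j\le4$, $0\le a\le2^n$, of weights $\ell-\deg g_a\ge5$. The sections
$s_j=\sum_au_{ja}g_a$ define a map
\[
\pi=(s_i\wedge s_j):V\to G,
\]
where $G\subset\wedge^2\C^4$ is the Pl\"ucker quadric cone. The variety
$G^\circ=G\setminus\{0\}$ parametrizes the rank two quotients of $\C^4$ with trivialized
determinant. Let $V^\circ$ be the set of points over $V_0^\circ$ where $\pi\ne0$. Its
complement has codimension three.

The map $\pi:V^\circ\to G^\circ$ is $SL_4$-equivariant, hence a Zariski locally trivial
fibration. Its fibre $L$ is an affine bundle over the $SL_2$-frame bundle of
$E|_{V_0^\circ}$. So $L$ is connected and simply connected. Let $\Omega$ be the invariant
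volume form of $G^\circ$. The $5$-form $\a=\pi^*\Omega$ extends to $V$, and
$i_R\a\neq0$ on $V^\circ$. It defines a foliation of codimension four. Contraction with
$\Omega$ identifies $H^0(V^\circ,\pi^*TG^\circ)$ with $N$.

\begin{lemma}\label{l:rigid}
We have $U^e=0$ for all $e\ge0$, and $Z(\a)_D=dN_D$.
\end{lemma}

\begin{proof}
On $V_0^\circ$ we have $H^1(\O)=H^2(\O)=0$. Hence $H^1(E)=H^1(I)$ is a quotient of
$\bigoplus A_0/(b_i,c_i)$ and lives in degrees $\ge0$. Put $\Gamma=\bigcup\Gamma_i$.
The sections of $E|_\Gamma=I/I^2$ have degrees $\ge1$. Tensoring \eqref{e:serre} and
$0\to I\to\O\to\O_\Gamma\to0$ with $E^\vee=E(2)$, we conclude that
$H^1(V_0^\circ,\operatorname{End}E)$ lives in degrees $\ge-2$.

Let $\te\in N_{D-e}$, $e\geq0$. The sequence
$0\to\mathfrak{sl}(E)\to E^4\to\pi^*TG^\circ\to0$ associates with $\te$ a class $\xi$ of
degree $-e$ in
\[
H^1(V^\circ,\mathfrak{sl}(E))=H^1(V_0^\circ,\mathfrak{sl}(E))\otimes\C[u],
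\]
and $\xi\cdot s_j=0$ for all $j$. The weights of the $u_{ja}$ exceed $2$, so $\xi$ does
not depend on $u$. The coefficient of $u_{j0}$ then gives $\xi\cdot\tau=0$. Thus $\xi$
is a first order deformation $E_\ep$ of $E|_{V_0^\circ}$ to which $\tau$ lifts.

The zero scheme of the lift is a deformation of $\Gamma\cap V_0^\circ$. It is given by
normal fields of degree $-e$, which extend to the $\Gamma_i$ by Hartogs' theorem.
They are all induced by one vector field on $V_0$. Subtracting an element of
$N_{\rm tr}$ from $\te$, we may therefore assume that the zero scheme is constant.
Then $E_\ep$ is an extension of $I[\ep]$ by $\O(-2)[\ep]$. Over $V_0^\circ$ the
extension group of $I$ by $\O(-2)$ is $\bigoplus A_0/(b_i,c_i)$, and the class of $E_\ep$
is $(1+\ep r_i)_i$ with $\deg r_i=-e$. If $e>0$ the $r_i$ vanish. If $e=0$ they are
constants, which we remove with the fields $b_i\,\pa/\pa b_i$. We may thus assume that
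$\xi=0$. Now $\te$ comes from $H^0(V^\circ,E)^4$, which is generated by the fields
$\pa/\pa u_{ja}$. So $\te\in N_{\rm tr}$.

Next let $\eta\in Z(\a)_D$. Cover $G^\circ$ by the affine open sets $O$ where a
Pl\"ucker coordinate is nonzero, so that $\pi^{-1}(O)\simeq O\times L$. If
$\chi_1,\dots,\chi_5$ is a basis of $\Omega^4_O$, then
$\eta\equiv\sum\phi_i\wedge\pi^*\chi_i$ modulo $\pi^*\Omega$, where the $\phi_i$ are closed
relative $1$-forms. These have regular primitives, because $H^1(L,\C)=0$. Hence
$\eta-d\te_O$ is a multiple of $\pi^*\Omega$, for a local section $\te_O$ of $N$ of
degree $D$. Since $L$ is connected, the differences $\te_O-\te_{O'}$ come from a cocycle
of degree zero with values in $TG^\circ$.

The sequence $0\to TG^\circ\to\O(1)^6\to\O(2)\to0$ shows that $H^1(G^\circ,TG^\circ)$ is
concentrated in degree $-2$. So the $\te_O$ can be glued to some $\te\in N_D$. Then
$\eta-d\te$ is a constant multiple of $\a=d(i_R\a)/D$.
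\end{proof}

By the lemma, $Z(\a)_D=d(N_{\rm tr})_D$. This is the tangent space to the orbit of $\a$
under the graded automorphisms of $A$. The closure $\cC$ of the orbit is therefore a
generically reduced component. Its general member has $U^e=0$ for all $e\geq1$, and it is
non-extendable by Lemma \ref{l:norm}.

\subsection{A new deformation of the pull-back}
Let $F\in RM$ be general, of degree $\nu\ge n+1$. Put $\bar b_i=F^*b_i$,
$\bar c_i=F^*c_i$ and $X^\circ=F^{-1}(V^\circ)$. The complement of $X^\circ$ has
codimension at least three.

Let $P_\bullet$ be the tensor product of the $n$ resolutions
$S(-2\nu)\to S(-\nu)^2$ of the ideals $(\bar b_i,\bar c_i)$. At a point $x\ne0$, those
$\bar b_i,\bar c_i$ that vanish are part of a coordinate system. So $P_\bullet$ resolves
$IS$ away from the origin. Its length is $n<n+1$, so it is acyclic by the
Buchsbaum--Eisenbud criterion. Its $H_0$ has positive depth at the origin, hence equals
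$IS$. With $\mathfrak m=(x_0,\dots,x_n)$ we obtain
\[
H^1_{\mathfrak m}(IS)=\ker\big(H^{n+1}_{\mathfrak m}(P_n)\to
H^{n+1}_{\mathfrak m}(P_{n-1})\big),
\]
where $P_n=S(-2n\nu)$ and $P_{n-1}=S(-\ell\nu)^{2n}$. In degree $\ell\nu$ this kernel is
dual to $S_{\nu-n-1}\neq0$. Consequently there is $f'\in S_{\ell\nu}\setminus IS$ that
belongs to $IS$ away from the origin. Since $H^1(X^\circ,\O)=0$, there is a section $s'$
of $F^*E$ on $X^\circ$, of degree $\ell\nu$, with $\tau\wedge s'=f'$.

Replacing $F^*s_1$ by $F^*s_1+ts'$ deforms $\pi\circ F$ to polynomial maps
$\pi_t:X\to G$. For small $t$ the forms $\pi_t^*\Omega$ define an arc in $\FF(X)$.
Its tangent vector is $d\te$, where $\te\in N(F^*\a)$ corresponds to $\pa_t\pi_t|_{t=0}$.

Suppose that $PB(\cC,\nu,n)$ is a component. By $(*)$, $d\te\in\operatorname{Im}d\Psi$.
By \eqref{e:image} and Lemmas \ref{l:inj} and \ref{l:rigid}, it follows that
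$\te\in S\cdot F^*N_{\rm tr}$. This means that $\pi_\ep=\pi\circ F_\ep$ for some
$F_\ep=F+\ep\dot F$, where $\ep^2=0$. Pulling back the tautological quotient, we obtain on
$X^\circ$ an isomorphism $F_\ep^*E\simeq F^*E[\ep]$. It preserves determinants, reduces
to the identity modulo $\ep$, and sends $F_\ep^*s_1$ to $F^*s_1+\ep s'$.

Every section of $F^*E$ on $X^\circ$ of degree $2\nu$ is a multiple of $\tau$. Indeed,
its product with $\tau$ lies in
$\bigcap_{i\le3}(\bar b_i,\bar c_i)=\prod_{i\le3}(\bar b_i,\bar c_i)$, which is generated
in degree $3\nu$. Hence $F_\ep^*\tau$ corresponds to $(1+a\ep)F^*\tau$ for some $a\in\C$.
The two sections have the same zero scheme on $X^\circ$. The ideals
$(\bar b_i,\bar c_i)$ are prime and their zero sets meet $X^\circ$, so
$(F_\ep^*b_i,F_\ep^*c_i)=(\bar b_i,\bar c_i)[\ep]$ for each $i$. As
$\tau\wedge s_1\in IA$, we conclude that
\[
(1+a\ep)\big(F^*(\tau\wedge s_1)+\ep f'\big)=F_\ep^*(\tau\wedge s_1)\in IS[\ep].
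\]
Thus $f'\in IS$, a contradiction. This proves Theorem \ref{C}. \qed

\medskip
In this example the weights are unequal and $m$ is much larger than $n$. We leave two
questions open.

\begin{prob}
Does the analogue of Theorem \ref{B}(a) hold for arbitrary weights?
\end{prob}

\begin{prob}
Is there an example as in Theorem \ref{C} with $\p_w=\p^m$, or with $n=m-1$?
\end{prob}

\end{document}
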